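\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{$C^*$-algebras of Baumslag-Solitar monoids via a metabelian embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Spielberg's presentation of the Cuntz-Krieger algebra of a Baumslag-Solitar monoid. We also obtain the amenability of the underlying groupoid, the $K$-theory, and the criterion for the algebra to be a Kirchberg algebra. The main point is that the monoid embeds in a metabelian group for every choice of the parameters.
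\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main results of \cite{bs}. There Spielberg regards the positive monoid $\Lambda$ of a Baumslag-Solitar group as a category of paths, with groupoid $G$ and Cuntz-Krieger algebra $C^*(\Lambda)$. He shows that $G$ is amenable, and deduces his central theorem, a presentation of $C^*(\Lambda)$ by generators and relations (\cite{bs}, Theorems 3.22 and 3.23). He then computes the $K$-theory and decides when $C^*(\Lambda)$ is a Kirchberg algebra (\cite{bs}, Theorem 4.8 and Corollary 4.10). We prove all four statements for all values of the parameters, without using any result of \cite{bs}. We do not revisit the interpretation of $C^*(\Lambda)$ by means of crossed products.

The proof in \cite{bs} has three cases. In each case it analyzes an odometer, classifies the units of $G$, and establishes amenability on one invariant set at a time. Later authors proved amenability, in the sense of Nica, by analyzing the fixed-point algebra of the gauge action. This was done for positive parameters in \cite{cahr} and \cite{ahrt}, and for all parameters with the controlled maps of \cite{ahnsy}; see also \cite{chenli}. For positive parameters, a presentation of the boundary quotient is derived from the theory of Zappa-Sz\'ep products in \cite{brrw}, Proposition 6.1. We need no odometer, classification of units, controlled map, or analysis of the gauge-fixed algebra. Instead we compare the coefficients of two polynomials, and find that $\Lambda$ embeds in a metabelian group (Lemma \ref{l.embed}). This one lemma gives the normal form in $\Lambda$, the amenability of $G$, and the completeness of the relations.

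The use of an amenable overgroup is an established method (\cite{cely}, Theorem 5.6.44). Its model is Hochster's embedding of a free monoid in a metabelian group (\cite{hoch}). Such an overgroup need not exist, even when the $C^*$-algebra is nuclear (\cite{dorli}). Katsoulis, Laca and Sehnem provide one for Baumslag-Solitar monoids with relatively prime parameters (\cite{kls}); we know of no earlier reference for arbitrary parameters. We borrow the term \textit{stem} from \cite{cahr}, and the construction of a faithful expectation from a coaction from \cite{lr}. The algebra defined by the relations is Katsura's $\CO(E_{d,m})$, whose $K$-groups and simplicity criterion were found in \cite{kat}. Our $K$-theory calculation is essentially his, written with a $d \times d$ matrix.

Section 2 contains the embedding and the calculation of common extensions. In Section 3 we identify the boundary, and prove amenability and the presentation. In Section 4 we read off the $K$-theory and the structural properties.

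It remains to recall the general theory that we use. The definitions are those of \cite{spi}, specialized to a countable submonoid $\Lambda$ of a group, with $\Lambda \cap \Lambda^{-1} = \{e\}$. We write $\alpha \le \beta$ if $\beta \in \alpha\Lambda$, and put $[\beta] = \{\alpha \in \Lambda : \alpha \le \beta\}$. We assume that $\Lambda$ is \textit{finitely aligned}: each $\alpha\Lambda \cap \beta\Lambda$ is a finite union of sets $\gamma\Lambda$. Let $\Lambda^*$ be the collection of nonempty directed hereditary subsets of $\Lambda$, with the topology inherited from $\{0,1\}^\Lambda$. The \textit{boundary} $\partial\Lambda$ is the closure of the set of maximal elements of $\Lambda^*$. The monoid acts on $\Lambda^*$ by $\alpha C = \bigcup_{\beta \in C} [\alpha\beta]$. Here $\alpha$ maps $\Lambda^*$ homeomorphically onto $\{C : \alpha \in C\}$, and $\alpha C \in \partial\Lambda$ if and only if $C \in \partial\Lambda$.

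The groupoid $G$ is the quotient of $\Lambda \times \Lambda \times \Lambda^*$ by the equivalence relation generated by $(\alpha,\beta,\gamma C) \sim (\alpha\gamma,\beta\gamma,C)$. The class $[\alpha,\beta,C]$ has source $\beta C$ and range $\alpha C$, and $[\alpha,\alpha,C]$ is the unit $\alpha C$. Every product in $G$ can be written as $[\alpha,\beta,C]\,[\beta,\gamma,C] = [\alpha,\gamma,C]$. The bisections $[\alpha,\beta,U]$, with $U$ compact-open, form a base for a Hausdorff \'etale topology. The Toeplitz and Cuntz-Krieger algebras are $\CT C^*(\Lambda) = C^*(G)$ and $C^*(\Lambda) = C^*(G|_{\partial\Lambda})$.

We quote three standard results. In them, groupoids are second countable, locally compact, Hausdorff and \'etale. The first is \cite{spi}, Proposition 9.3.

\begin{Proposition}
\label{p.cocycle}
A groupoid is amenable if it has a continuous homomorphism to a countable abelian group whose kernel is amenable.
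\end{Proposition}

The second is the case of a free module in \cite{pim}, Theorems 3.12 and 4.9.

\begin{Theorem}
\label{t.pimsner}
Let $F$ be a separable unital $C^*$-algebra and $\varphi : F \to M_d(F)$ a unital injective $*$-homomorphism. Let $\CO_\varphi$ be the universal $C^*$-algebra generated by a unital image of $F$ and isometries $v_0, \ldots, v_{d-1}$ such that $\sum_i v_i v_i^* = 1$ and $f v_j = \sum_i v_i \varphi(f)_{ij}$ for $f \in F$. Then the map $\iota : F \to \CO_\varphi$ is injective, and there is a cyclic six-term exact sequence
\[
\cdots \longrightarrow K_j(F) \xrightarrow{\id - \varphi_*} K_j(F) \xrightarrow{\ \iota_*\ } K_j(\CO_\varphi) \longrightarrow K_{1-j}(F) \longrightarrow \cdots .
\]
\end{Theorem}

A groupoid is \textit{minimal} if all orbits are dense, and \textit{topologically free} if the units with trivial isotropy are dense. It is \textit{locally contractive} if every nonempty open set of units contains an open set $V$ such that some open bisection carries $\overline{V}$ onto a proper subset of $V$. The third result combines \cite{bo}, Section 5.6, \cite{bcfs}, Theorem 5.1, and \cite{ad}, Proposition 2.4. Only the last corollary of the paper uses it.

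\begin{Theorem}
\label{t.standard}
The $C^*$-algebra of an amenable groupoid is nuclear. It is simple if and only if the groupoid is minimal and topologically free. In that case it is purely infinite if the groupoid is locally contractive.
\end{Theorem}

\section{The monoid and a metabelian group}

Fix integers $d \ge 1$ and $m \ne 0$, put $c = |m|$, and let
\[
\Gamma = \langle a, b \mid a b^m = b^d a \rangle .
\]
Cases (BS1) and (BS2) of \cite{bs} are those with $m > 0$, and case (BS3) is $m < 0$. Let $\Lambda$ be the submonoid generated by $a$ and $b$, and $P$ the submonoid generated by $a$, $b$ and $b^{-1}$. The \textit{height} is the homomorphism $\theta : \Gamma \to \IZ$ with $\theta(a) = 1$ and $\theta(b) = 0$. We have
\begin{equation}
\label{e.carry}
b^{qd + i} a = b^i a b^{qm}, \qquad q \in \IZ,\ 0 \le i < d.
\end{equation}
Applying this from left to right, we can bring any element of $P$ to the form
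\begin{equation}
\label{e.normal}
b^{i_0} a\, b^{i_1} a \cdots b^{i_{k-1}} a\, b^p, \qquad k \ge 0,\ 0 \le i_\mu < d,\ p \in \IZ.
\end{equation}

Now let
\[
M = \IZ[t,t^{-1}] / (d - mt), \qquad H = M \rtimes \IZ, \qquad (f,k)(g,\ell) = (f + t^k g,\ k + \ell).
\]
The group $H$ is countable and metabelian, hence amenable. Since $mt = d$ in $M$, there is a homomorphism $\pi : \Gamma \to H$ with $\pi(a) = (0,1)$ and $\pi(b) = (1,0)$.

\begin{Lemma}
\label{l.embed}
Distinct expressions \eqref{e.normal} have distinct images under $\pi$. Thus the form \eqref{e.normal} is unique, and $\pi$ is injective on $P$.
\end{Lemma}

\begin{proof}
The image of \eqref{e.normal} is $(i_0 + i_1 t + \cdots + i_{k-1} t^{k-1} + p t^k,\ k)$. If two expressions have the same image, then they have the same $k$, and the difference $f$ of the two polynomials is a multiple of $d - mt$ in $\IZ[t,t^{-1}]$. Suppose that $f \ne 0$. A nonzero multiple of $d - mt$ has at least two terms, and its lowest coefficient is divisible by $d$. The lowest term of $f$ therefore has degree less than $k$. But then its coefficient is a difference of two integers in $[0,d)$, and cannot be a nonzero multiple of $d$.
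\end{proof}

\begin{Remark}
Setting $t = d/m$ gives the familiar affine representation of $\Gamma$. If $n = \gcd(c,d) > 1$, that representation identifies the distinct elements $b^{d/n} a$ and $a b^{m/n}$ of $P$. The torsion in $M$ is what separates them.
\end{Remark}

The reduction to \eqref{e.normal} uses only the invertibility of $b$ and the relation $a b^m = b^d a$. By uniqueness, these are defining relations for the monoid $P$. Also, the \textit{letters} $b^i a$, $0 \le i < d$, generate a free monoid $W \subseteq \Lambda$, whose elements we call \textit{words}. Each $\alpha \in P$ is uniquely $w b^p$ with $w \in W$ and $p \in \IZ$; we call $w = \st(\alpha)$ the \textit{stem} of $\alpha$. The length of the stem is $\theta(\alpha)$. An element of $\Lambda \cap \Lambda^{-1}$ has height zero, and $b$ has infinite order, so $\Lambda \cap \Lambda^{-1} = \{e\}$.

\begin{Lemma}
\label{l.positive}
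Let $w \in W$ and $p \in \IZ$. Then $w b^p \in \Lambda$ if and only if either $p \ge 0$, or $m < 0$ and $w \ne e$.
\end{Lemma}

\begin{proof}
If $m > 0$, then \eqref{e.carry} creates no negative exponent when applied to a product of $a$'s and $b$'s. If $m < 0$, then $a b^p = b^{nd} a b^{p + nc} \in \Lambda$ for large $n$, while the elements of $\Lambda$ of height zero are the $b^p$ with $p \ge 0$.
\end{proof}

The next statement is Proposition 2.10 of \cite{bs}. Working in $P$ makes the proof immediate.

\begin{Proposition}
\label{p.join}
Let $\alpha, \beta \in \Lambda$ with $\theta(\alpha) \le \theta(\beta)$. Then $\alpha\Lambda \cap \beta\Lambda \ne \emptyset$ if and only if $\st(\alpha)$ is a prefix of $\st(\beta)$. In that case $\alpha\Lambda \cap \beta\Lambda = \beta b^n \Lambda$ for some $n \ge 0$. In particular, $\Lambda$ is finitely aligned.
\end{Proposition}

\begin{proof}
For $v \in W$ and $\gamma \in P$ we have $\st(v\gamma) = v \st(\gamma)$. Hence the stem of an element is a prefix of the stem of each of its extensions, and the condition is necessary. If it holds, then $\alpha^{-1}\beta \in P$, say $\alpha^{-1}\beta = w b^p$ with $w \in W$. If this element is in $\Lambda$, take $n = 0$. Otherwise Lemma \ref{l.positive} shows that $p < 0$, and that $m > 0$ or $w = e$. In either case an element $\gamma \in P$ lies in $\Lambda$ exactly when $w\gamma$ does. Therefore
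\[
\Lambda \cap w b^p \Lambda = w(\Lambda \cap b^p \Lambda) = w\Lambda .
\]
Multiplying by $\alpha$ gives $\alpha\Lambda \cap \beta\Lambda = \alpha w \Lambda = \beta b^{-p} \Lambda$.
\end{proof}

\section{The groupoid and its boundary}

Let $X$ be the compact space of infinite sequences of letters. For $x \in X$ put
\[
C(x) = \{\alpha \in \Lambda : \st(\alpha) \text{ is a prefix of } x\}.
\]

\begin{Lemma}
\label{l.boundary}
The map $x \mapsto C(x)$ is a homeomorphism of $X$ onto $\partial\Lambda$. Under this identification, words act by concatenation, and $\alpha X = \st(\alpha) X$ for $\alpha \in \Lambda$.
\end{Lemma}

\begin{proof}
By Proposition \ref{p.join}, each $C(x)$ is directed and hereditary, and each directed set is contained in some $C(x)$. If $C(x) \subseteq C(y)$ then $x = y$. So the sets $C(x)$ are precisely the maximal elements of $\Lambda^*$. The set $\{x : \alpha \in C(x)\}$ is the cylinder determined by $\st(\alpha)$. Hence the map is a continuous injection of a compact space, and its image is closed. The same observation identifies $\alpha\,\partial\Lambda = \{C \in \partial\Lambda : \alpha \in C\}$ with that cylinder. Finally, for $w \in W$ the set $wC(x) \in \partial\Lambda$ contains $wv$ for every prefix $v$ of $x$, so it equals $C(wx)$.
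\end{proof}

In particular $b$ acts on $X$ as a homeomorphism, so the action extends to $P$.

\begin{Theorem}
\label{t.amenable}
The groupoids $G$ and $G|_{\partial\Lambda}$ are amenable.
\end{Theorem}

\begin{proof}
The formula $\kappa[\alpha,\beta,C] = \pi(\alpha)\pi(\beta)^{-1}$ respects the equivalence relation and the product, and is constant on basic open sets. So it defines a continuous homomorphism $\kappa : G \to H$. By Lemma \ref{l.embed}, the kernel of $\kappa$ is the unit space, which is amenable. Proposition \ref{p.cocycle}, applied to $\kappa : \kappa^{-1}(M) \to M$, shows that $\kappa^{-1}(M)$ is amenable. A second application, to $G \to H/M = \IZ$, shows that $G$ is amenable. The same argument applies to $G|_{\partial\Lambda}$.
\end{proof}

The proof also shows that $[\alpha,\beta,C]$ is a unit only if $\alpha = \beta$. We now come to the presentation.

\begin{Theorem}
\label{t.relations}
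The algebra $C^*(\Lambda)$ is the universal unital $C^*$-algebra generated by elements $S_a$ and $S_b$ such that
\begin{enumerate}
\item \label{r.iso} $S_a$ and $S_b$ are isometries;
\item \label{r.unitary} $S_b$ is unitary;
\item \label{r.bs} $S_a S_b^c = S_b^d S_a$ if $m > 0$, and $S_b^d S_a S_b^c = S_a$ if $m < 0$;
\item \label{r.sum} $\sum_{i=0}^{d-1} S_b^i S_a S_a^* S_b^{*i} = 1$.
\end{enumerate}
Thus its nondegenerate representations correspond bijectively to pairs of operators with these properties. If $m < 0$, then \eqref{r.unitary} follows from the other relations.
\end{Theorem}

\begin{proof}
Let $A$ be the universal algebra, with generators $s_a$ and $s_b$. They satisfy the defining relations of $P$, so they give a representation $\alpha \mapsto s_\alpha$ of $P$ by isometries. By \eqref{r.sum}, the isometries of the $d$ letters have orthogonal ranges. Hence $s_\alpha^* s_\beta = 0$ unless one of the two stems is a prefix of the other, and then $s_\alpha^* s_\beta$ is $s_{\alpha^{-1}\beta}$ or $s_{\beta^{-1}\alpha}^*$. It follows that the elements $s_\alpha s_\beta^*$ span a dense $*$-subalgebra of $A$. Here we may take $\alpha, \beta \in \Lambda$, on multiplying both on the right by a large power of $b$. Since $s_b$ is unitary, $s_\alpha s_\alpha^*$ depends only on $\st(\alpha)$. So the closed span $D$ of these projections is the closure of the union of the algebras
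\[
D_k = \operatorname{span}\{s_w s_w^* : w \in W,\ \theta(w) = k\}.
\]
These increase by \eqref{r.sum}, and each is spanned by $d^k$ orthogonal projections.

For $\alpha \in \Lambda$ let $S_\alpha \in C^*(\Lambda)$ be the characteristic function of $[\alpha,e,X]$. The $S_\alpha$ are isometries, $S_\alpha S_\beta = S_{\alpha\beta}$, and $S_\alpha S_\beta^*$ is the characteristic function of $[\alpha,\beta,X]$. By Lemma \ref{l.boundary}, $S_\alpha S_\alpha^*$ is the characteristic function of the cylinder $\st(\alpha)X$. Thus \eqref{r.iso}--\eqref{r.sum} hold, and there is a $*$-homomorphism $\Phi : A \to C^*(\Lambda)$ with $\Phi(s_\alpha) = S_\alpha$. As cylinders are nonempty, $\Phi$ is injective on each $D_k$, and so it maps $D$ isomorphically onto $C(X)$. Each element of $C_c(G|_{\partial\Lambda})$ is a finite sum of functions supported in sets $[\alpha,\beta,X]$, that is, of elements $S_\alpha f S_\beta^*$ with $f \in C(X)$. Therefore $\Phi$ is onto.

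For injectivity, let $\lambda$ be the regular representation of $H$, and $\tau$ the canonical faithful trace on $C^*_r(H)$. The universal property gives a $*$-homomorphism
\[
\delta : A \to A \otimes_{\min} C^*_r(H), \qquad \delta(s_\alpha) = s_\alpha \otimes \lambda_{\pi(\alpha)}.
\]
Since $H$ is amenable, its trivial representation defines a character $\varepsilon$ of $C^*_r(H)$, and $(\id \otimes \varepsilon) \circ \delta = \id$. Hence $\delta$ is injective, and $E = (\id \otimes \tau) \circ \delta$ is a faithful positive map. By Lemma \ref{l.embed}, $E$ fixes $s_\alpha s_\alpha^*$ and annihilates $s_\alpha s_\beta^*$ when $\alpha \ne \beta$. So $E(A) = D$ and $\Phi \circ E = E_0 \circ \Phi$, where $E_0 : C^*(\Lambda) \to C(X)$ is given by restriction to the unit space. If $\Phi(y) = 0$, then $\Phi(E(y^*y)) = 0$. Hence $E(y^*y) = 0$, and $y = 0$.

Finally let $m < 0$, and let two operators satisfy \eqref{r.iso}, \eqref{r.bs} and \eqref{r.sum}. By \eqref{r.bs}, the range of $S_a$ is contained in that of $S_b$. The same is then true of every summand in \eqref{r.sum}, so $S_b$ is onto.
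\end{proof}

The description of the Toeplitz algebra in \cite{bs} rests on a list of all the units of $G$. None of our theorems requires this list, but it takes only a few more lines to recover it.

\begin{Proposition}
\label{p.units}
The elements of $\Lambda^* \setminus \partial\Lambda$ are the sets $[\alpha]$ for $\alpha \in \Lambda$, the sets $\bigcup_{n \ge 0} [w b^n]$ for $w \in W$, and, when $m > 0$, the sets
\[
\{w_k b^p : k \ge 0,\ 0 \le p \le p_k\}.
\]
Here $(p_k)$ is any sequence of nonnegative integers with $\lfloor p_k/d \rfloor = \lfloor p_{k+1}/m \rfloor$ for all $k$, $i_k$ is the remainder of $p_k$ modulo $d$, and $w_k = b^{i_0} a \cdots b^{i_{k-1}} a$.
\end{Proposition}

\begin{proof}
Suppose that $\theta$ is bounded on $C \in \Lambda^*$. The elements of $C$ of greatest height have a common stem, and every element of $C$ lies below one of them. This gives the first two families. Otherwise $C \subseteq C(x)$ for a unique $x = b^{i_0} a\, b^{i_1} a \cdots$; let $w_k$ be its prefix of length $k$. If $m < 0$, then by Lemma \ref{l.positive} each element of $C(x)$ lies below all those of greater height, so $C = C(x)$.

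Let $m > 0$. For any $C' \in \Lambda^*$ containing $w_k$, put $p_k(C') = \sup\{p : w_k b^p \in C'\}$. By \eqref{e.carry} and Lemma \ref{l.positive}, $w_k b^p \le w_{k+1} b^q$ if and only if $p \le i_k + d \lfloor q/m \rfloor$. By Proposition \ref{p.join}, the least common extension of $w_k b^p$ and $w_{k+1}$ has the form $w_{k+1} b^q$. Hence, whenever $w_{k+1} \in C'$,
\[
p_k(C') = i_k + d \lfloor p_{k+1}(C')/m \rfloor ,
\]
with $\infty$ allowed. So either all $p_k(C)$ are infinite and $C = C(x)$, or $C$ is in the third family. Conversely, given a sequence as in the statement, the elements $w_\ell b^{p_\ell}$ increase, and the recursion gives $p_k([w_\ell b^{p_\ell}]) = p_k$ for $k \le \ell$. The set in the statement is therefore $\bigcup_\ell [w_\ell b^{p_\ell}] \in \Lambda^*$.
\end{proof}

\section{$K$-theory and structure}

\begin{Theorem}
\label{t.ktheory}
The $K$-groups of $C^*(\Lambda)$ are as follows.
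\[
\begin{array}{l|ll}
 & K_0 & K_1 \\ \hline
m \ne 1,\ d > 1 & \IZ/(d-1)\IZ & \IZ/(m-1)\IZ \\
m \ne 1,\ d = 1 & \IZ & \IZ/(m-1)\IZ \oplus \IZ \\
m = 1,\ d > 1 & \IZ/(d-1)\IZ \oplus \IZ & \IZ \\
m = 1,\ d = 1 & \IZ \oplus \IZ & \IZ \oplus \IZ
\end{array}
\]
The class of the identity is $1$ in the first two rows, and $(1,0)$ in the last two.
\end{Theorem}

\begin{proof}
Let $z$ be the standard generator of $C(\IT)$. Define $\varphi : C(\IT) \to M_d(C(\IT))$ by sending $z$ to the unitary
\[
U = \sum_{j=0}^{d-2} e_{j+1,j} + z^m e_{0,d-1}.
\]
The eigenvalues of $U(\zeta)$ are the $d$th roots of $\zeta^m$, so $U$ has spectrum $\IT$ and $\varphi$ is injective. The relations of Theorem \ref{t.pimsner} need only be imposed for $f = z$. They say that $\sum_i v_i v_i^* = 1$, that $z v_j = v_{j+1}$ for $j < d - 1$, and that $z v_{d-1} = v_0 z^m$. With $S_a = v_0$ and $S_b = z$, these are the relations of Theorem \ref{t.relations}. Thus $C^*(\Lambda) \cong \CO_\varphi$.

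The groups $K_0(C(\IT))$ and $K_1(C(\IT))$ are identified with $\IZ$ by the rank and by the winding number of the determinant. Since $\varphi(1)$ has rank $d$ and $\det U = \pm z^m$, the map $\varphi_*$ is multiplication by $d$ on $K_0$ and by $m$ on $K_1$. Theorem \ref{t.pimsner} gives exact sequences
\begin{gather*}
0 \to \coker(1-d) \to K_0(C^*(\Lambda)) \to \ker(1-m) \to 0, \\
0 \to \coker(1-m) \to K_1(C^*(\Lambda)) \to \ker(1-d) \to 0,
\end{gather*}
where the kernels and cokernels are those of multiplication on $\IZ$. The kernels are free, so both sequences split. The class of the identity is the image of $1 \in \coker(1-d)$.
\end{proof}

\begin{Remark}
The $K$-groups of the fixed-point algebra of the gauge action (\cite{bs}, Theorem 4.7) come from the same matrix. That algebra is the closure of the union of the algebras
\[
\operatorname{span}\{S_v f S_w^* : v, w \in W,\ \theta(v) = \theta(w) = k,\ f \in C(\IT)\} \cong M_{d^k}(C(\IT)),
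\]
and the inclusions are $\id \otimes \varphi$. Hence its $K_0$ is $\IZ[1/d]$ and its $K_1$ is $\IZ[1/c]$.
\end{Remark}

\begin{Theorem}
\label{t.dynamics}
The groupoid $G|_{\partial\Lambda}$ is minimal. It is locally contractive if and only if $d > 1$, and topologically free if and only if $d \nmid c$.
\end{Theorem}

\begin{proof}
The orbit of $x$ contains $wx$ for every word $w$, so it is dense. If $d > 1$, the bisection $[wa,w,X]$ carries the cylinder $wX$ onto its proper subset $waX$. If $d = 1$, then $X$ is a point, and no contraction is possible.

Suppose that $d \mid m$. By \eqref{e.carry}, a power of $b^d$ fixes the first letter of a sequence, and acts on the remaining ones as another power of $b^d$. So $b^d$ acts trivially on $X$, and $[b^d,e,x]$ is a nontrivial isotropy element for every $x$.

Suppose that $d \nmid m$, so that $d > 1$. If $b^r$ acts trivially on $X$, then \eqref{e.carry} shows that $d \mid r$ and that $b^{rm/d}$ acts trivially. Hence $r(m/d)^k \in \IZ$ for all $k \ge 0$, which forces $r = 0$. Now let $\alpha, \beta \in \Lambda$ agree on a cylinder $wX$. Then $\alpha w$ and $\beta w$ agree on $X$. Their ranges coincide, so they have the same stem $v$, say $\alpha w = v b^p$ and $\beta w = v b^q$. Then $b^{p-q}$ acts trivially, so $p = q$ and $\alpha = \beta$. Thus for $\alpha \ne \beta$ the closed set $\{\beta x : x \in X,\ \alpha x = \beta x\}$ has empty interior. Every unit with nontrivial isotropy lies in one of these countably many sets, and Baire's theorem completes the proof.
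\end{proof}

\begin{Corollary}
The algebra $C^*(\Lambda)$ is a Kirchberg algebra exactly when $d \nmid c$.
\end{Corollary}

\begin{proof}
It is separable, and $d \nmid c$ implies $d > 1$. Apply Theorems \ref{t.amenable}, \ref{t.dynamics} and \ref{t.standard}.
\end{proof}

\end{document}
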